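\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newcommand\Ind{{\rm Ind}}
\newcommand\Inf{{\rm Inf}}
\newcommand\Res{{\rm Res}}
\newcommand\Def{{\rm Def}}
\newcommand\Iso{{\rm Iso}}
\newcommand\Mod{\hbox{-}{\rm Mod}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Out{{\rm Out}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Ker{{\rm Ker}\,}
\newcommand\NV{\mathrm{NV}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\FGR{\mathcal{F}_{G,R}}
\newcommand\FGk{\mathcal{F}_{G,k}}
\title{The finite groups which are non-vanishing over every field.}
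\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rognerud proved that, over a field, evaluation at a finite group $G$ is an equivalence between biset functors on the subquotients of $G$ and modules over the double Burnside algebra of $G$ exactly when no simple functor vanishes at $G$. He asked which groups have this property over every field, or over the integers. We show that they are precisely the groups in which every subgroup is isomorphic to a quotient. This replaces the non-vanishing hypothesis by an explicit list of nilpotent groups, over any commutative ring in which no prime divisor of $|G|$ is invertible. In particular, we classify the non-vanishing $p$-groups in characteristic $p$. We also show that no non-abelian simple group is non-vanishing over any field, and that every prime is the only bad characteristic of some group.
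\end{abstract}
\par\noindent
{\it {\footnotesize A.M.S. subject classification: 19A22, 20C99, 20D15, 20D20.}}

\section{Introduction}
Let $G$ be a finite group and let $R$ be a commutative ring. The double Burnside algebra $RB(G,G)$ is the endomorphism algebra of $G$ in the biset category. Hence evaluation at $G$ defines a functor
\[ev_G:\FGR\to RB(G,G)\Mod,\]
where $\FGR$ is the category of biset functors defined on the subquotients of $G$. The functor category is the better understood of the two: its simple objects $S_{H,V}$ were classified by Serge Bouc (see \cite{bouc}). So one would like to know when the evaluation loses no information.

The obstacle is that $S_{H,V}(G)$ can be zero even though $H$ is a subquotient of $G$. Bouc, Radu Stancu and Jacques Thévenaz studied these evaluations in \cite{bst1} and \cite{bst2}. They gave a general criterion for vanishing, and a closed formula when all the sections of $G$ isomorphic to $H$ are minimal. Later, Bouc computed in \cite{bouc_simple} the evaluations in characteristic zero when $H$ is a $p$-group and $V$ is trivial.

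In \cite{rog}, Baptiste Rognerud calls $G$ \emph{non-vanishing} over a field $k$ if no simple functor of $\FGk$ vanishes at $G$. His main result (Theorem 4.8 of \cite{rog}) says that $ev_G$ is an equivalence over $k$ if and only if $G$ is non-vanishing over $k$. It leaves open the problem of finding these groups. He observed that the \emph{$s$-self dual} groups, in which every subgroup is isomorphic to a quotient, are non-vanishing over every field. These groups were listed by Lijian An, Jianfang Ding and Qinhai Zhang in \cite{adz}. He also found that $A_4\times C_2$ is non-vanishing exactly in characteristic different from $3$. In Remark 5.13 of \cite{rog}, he asks whether groups other than the $s$-self dual ones can be non-vanishing over every field, or over $\Z$. To our knowledge, this question has remained open, even for $p$-groups.

We answer it, and so turn the equivalence theorem into a classification. Our main result is Theorem \ref{main}: \emph{if no prime divisor of $|G|$ is invertible in $R$, then $ev_G$ is an equivalence if and only if $G$ is $s$-self dual}. For any other group, there is no $R$-linear equivalence at all between the two categories. The theorem applies to every finite group when $R=\Z$, and to every $p$-group when $R$ is a field of characteristic $p$.

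In Section 3, we extend Rognerud's theorem from fields to commutative rings. This step is formal. In Section 4, we find two families of subgroups which detect vanishing. The first consists of the normal subgroups of prime index. The second consists of the groups $PC_G(P)$, where $P$ is a Sylow subgroup. For these we obtain a vanishing criterion valid for every $G$ and every field, although the sections involved need not be minimal. It implies that a non-abelian simple group is never non-vanishing. This corollary is the only place where the classification of finite simple groups is used.

Section 5 is purely group theoretic. We prove that a $p$-group is $s$-self dual as soon as its \emph{maximal} subgroups are isomorphic to quotients, which strengthens the theorem of An, Ding and Zhang. In Section 6, we combine these results with a transfer theorem of Glauberman and Thompson to obtain the classification.

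In Section 7, we show that the hypothesis on $R$ cannot be dropped. For each prime $p$, we construct a group which is non-vanishing over $R$ if and only if $p$ is invertible in $R$. We do not classify all the non-vanishing groups over one fixed field, and these examples show that the answer there is different.

\tableofcontents

\section{Review on evaluations of biset functors}
We follow the conventions of \cite{bouc} and \cite{rog}. All groups are finite, and all rings of coefficients are commutative with $1$. We write $H\sqsubseteq G$ if $H$ is isomorphic to a subquotient of $G$. We denote by $G'$, $Z(G)$ and $\Phi(G)$ the derived subgroup, the center and the Frattini subgroup. For a prime $p$, we denote by $O^p(G)$ the smallest normal subgroup of $p$-power index, and by $O_{p'}(G)$ the largest normal $p'$-subgroup.

The Burnside group $B(G,H)$ has a basis consisting of the transitive bisets $(G\times H)/L$. The category $\FGR$ consists of the $R$-linear functors to $R\Mod$ from the category whose objects are the groups $H\sqsubseteq G$, and whose morphisms from $H$ to $K$ form the module $RB(K,H)$.

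For $\alpha\in\Aut(H)$, let $\Iso(\alpha)=(H\times H)/\{(\alpha(h),h)\ ;\ h\in H\}$. These bisets span a unital subring of $B(H,H)$, which we identify with $\Z\Out(H)$. The other transitive bisets span an ideal, which contains every morphism factorizing through a group of smaller order (Proposition 4.3.2 of \cite{bouc}). Thus we have a ring homomorphism
\[\pi_H:B(H,H)\to\Z\Out(H).\]
Let $B(H,G)B(G,H)$ be the ideal of $B(H,H)$ spanned by the morphisms factorizing through $G$. We set
\[\mathfrak{a}(H,G)=\pi_H\big(B(H,G)B(G,H)\big).\]
This is a two-sided ideal of $\Z\Out(H)$.

Let $k$ be a field. The simple objects of $\FGk$ are the functors $S_{H,V}$, indexed by the isomorphism classes of pairs consisting of a group $H\sqsubseteq G$ and a simple $k\Out(H)$-module $V$. The trivial module is denoted by $k$. We need two known facts.

\begin{prop}\label{known}
Let $k$ be a field and $G$ be a finite group.
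\begin{enumerate}
\item Evaluation at $G$ induces a bijection from the isomorphism classes of simple functors of $\FGk$ which do not vanish at $G$ to the isomorphism classes of simple $kB(G,G)$-modules.
\item We have $S_{H,V}(G)\neq0$ if and only if $\mathfrak{a}(H,G)\cdot V\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
See Section 3 of \cite{bst1} for the first point, and Theorem 4.1 of \cite{bst2} and its proof for the second.
\end{proof}

Let us recall how $\mathfrak{a}(H,G)$ is computed. If $T\leqslant G$ and $\sigma:T\to H$ is a surjective homomorphism, we set
\[U_\sigma=(G\times H)/\{(t,\sigma(t))\ ;\ t\in T\}.\]
By Lemma 2.3.26 of \cite{bouc}, any other transitive $G$-$H$-biset factorizes through a group smaller than $H$. So $\mathfrak{a}(H,G)$ is spanned by the elements $\langle\tau,\sigma\rangle=\pi_H(U_\tau^{op}\circ U_\sigma)$, where $\sigma:T\to H$ and $\tau:T_1\to H$ are two such surjections. The Mackey formula (Lemma 2.3.24 of \cite{bouc}) gives
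\begin{equation}\label{pairing}
\langle\tau,\sigma\rangle=\sum_{g\in[T_1\backslash G/T]}\alpha_g,
\end{equation}
where $\alpha_g$ is defined as follows. On $X_g=T_1\cap{}^gT$, consider the two homomorphisms $x\mapsto\tau(x)$ and $x\mapsto\sigma(g^{-1}xg)$. If both are onto $H$ and they have the same kernel, then $\alpha_g$ is the class of the automorphism $\sigma(g^{-1}xg)\mapsto\tau(x)$ of $H$. Otherwise $\alpha_g=0$.

Conjugating the pair $(T,\sigma)$ by an element of $G$ does not change $U_\sigma$. Composing $\sigma$ or $\tau$ with an automorphism of $H$ multiplies $\langle\tau,\sigma\rangle$, on one side, by an element of $\Out(H)$.

\section{The generating relation over a commutative ring}
The following definition is given for fields in Section 4 of \cite{rog}, and is suggested for $\Z$ in Remark 5.13 there.

\begin{de}
We say that $H$ is \emph{$R$-generated} by $G$, and we write $H\vdash_RG$, if $id_H$ is an $R$-linear combination of morphisms factorizing through $G$. The group $G$ is \emph{non-vanishing over $R$}, or $\NV_R$, if $H\vdash_RG$ for every $H\sqsubseteq G$.
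\end{de}

For a field $k$, this is equivalent to the non-vanishing at $G$ of all the simple functors of $\FGk$, by Proposition 4.6 of \cite{rog}. The relation $\vdash_R$ is transitive. Moreover, $G/N\vdash_RG$ for every $N\trianglelefteq G$, because $\Def^G_{G/N}\circ\Inf^G_{G/N}=id_{G/N}$. Clearly,
\begin{equation}\label{coker}
H\vdash_RG\iff R\otimes_\Z\Big(B(H,H)\big/B(H,G)B(G,H)\Big)=0.
\end{equation}
In particular, being non-vanishing over a field depends only on its characteristic.

\begin{prop}\label{ring}
Let $G$ be a finite group and $R$ be a commutative ring. The following are equivalent.
\begin{enumerate}
\item The group $G$ is $\NV_R$.
\item The functor $ev_G:\FGR\to RB(G,G)\Mod$ is an equivalence.
\item There is an $R$-linear equivalence between $\FGR$ and $RB(G,G)\Mod$.
\item The group $G$ is $\NV_{R/\mathfrak{m}}$ for every maximal ideal $\mathfrak{m}$ of $R$.
\end{enumerate}
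\end{prop}
\begin{proof}
That $1$ implies $2$ is Rognerud's argument. By Yoneda's Lemma, $H\vdash_RG$ makes $RB(-,H)$ a direct summand of a finite sum of copies of $RB(-,G)$. So $RB(-,G)$ is a finitely generated projective generator of $\FGR$. It represents $ev_G$, and Morita's Theorem applies. Obviously $2$ implies $3$.

Assume $3$, and let $k=R/\mathfrak{m}$. The equivalence preserves the objects annihilated by $\mathfrak{m}$, so $\FGk$ is equivalent to $kB(G,G)\Mod$. These categories therefore have the same finite number of simple objects. By Proposition \ref{known}, no simple functor vanishes at $G$. This proves $4$.

Finally, the $R$-module in (\ref{coker}) is finitely generated. By Nakayama's Lemma, it is zero if it is zero modulo every maximal ideal. So $4$ implies $1$.
\end{proof}

\section{Some vanishing evaluations}
We begin with normal subgroups whose index is the characteristic of the field.

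\begin{lemma}\label{indexp}
Let $k$ be a field of characteristic $p>0$. Let $H$ be a normal subgroup of index $p$ of $G$ such that $S_{H,k}(G)\neq0$. Then $G$ has a normal subgroup $S$ of order $p$ such that $G/S\cong H$ and $S\cap O^p(G)=1$.
\end{lemma}
\begin{proof}
Let $J=O^p(G)$. Then $O^p(H)=J$. Let $T\leqslant G$ and let $\sigma:T\to H$ be a surjection with kernel $S$. The group $O^p(T)$ is contained in $J$, and $\sigma$ maps it onto $O^p(H)=J$. Hence $O^p(T)=J$ and $S\cap J=1$. We have $|G:T|\,|S|=p$, so we are done if $T=G$ for some $\sigma$.

Otherwise, every such $\sigma$ is an isomorphism, and its domain has index $p$ and contains $J$, so it is normal in $G$. Consider formula (\ref{pairing}). If $T\neq T_1$, then $|X_g|<|H|$ for all $g$, and $\langle\tau,\sigma\rangle=0$. If $T=T_1$, then $\langle\tau,\sigma\rangle$ is a sum of $p$ elements of $\Out(H)$. Thus $\mathfrak{a}(H,G)$ annihilates the trivial module $k$, which contradicts Proposition \ref{known}.
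\end{proof}

\begin{prop}\label{top}
Let $k$ be a field of characteristic $p>0$, and let $J=O^p(G)$. Assume that $S_{H,k}(G)\neq0$ for every normal subgroup $H$ of index $p$ of $G$. Then:
\begin{enumerate}
\item Every maximal subgroup of $G/J$ is isomorphic to a quotient of $G/J$.
\item We have $G=JC_G(J)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $H/J$ be a maximal subgroup of $G/J$, and let $S$ be given by Lemma \ref{indexp}. An isomorphism $H\cong G/S$ sends $O^p(H)=J$ to $O^p(G/S)=JS/S$. So $H/J\cong G/JS$, which proves the first point.

An element $g\in G$ centralizes $JS/S$ if and only if $[g,J]\leqslant S\cap J=1$. Hence the same isomorphism gives $C_H(J)\cong C_G(J)/S$, and $H$ does not contain $C_G(J)$. So no maximal subgroup of $G/J$ contains $JC_G(J)/J$, which proves the second point.
\end{proof}

We now turn to Sylow subgroups. Corollary 7.3 of \cite{bst2} computes $S_{P,V}(G)$ for a Sylow $p$-subgroup $P$ which normalizes no non-trivial $p'$-subgroup. We remove this hypothesis from the vanishing criterion by replacing $P$ with $PC_G(P)$.

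Let $P$ be a Sylow $p$-subgroup of $G$. Since $Z(P)$ is a central Sylow subgroup of $C_G(P)$, the $p'$-elements of $C_G(P)$ form a subgroup $C$, and $PC_G(P)=P\times C$.

\begin{lemma}\label{retraction}
Let $H=PC_G(P)$. Let $P\leqslant X\leqslant G$, and let $\rho:X\to H$ be a surjective homomorphism. Then $N_X(P)=H$, the restriction of $\rho$ to $H$ is an automorphism, and $\Ker\rho=[O_{p'}(X),P]$.
\end{lemma}
\begin{proof}
The orders of $X$ and $H$ have the same $p$-part, so $\Ker\rho$ is a $p'$-group and $\rho(P)=P$. Therefore $K=\rho^{-1}(C)$ is equal to $O_{p'}(X)$, and $X=K\rtimes P$. Since $[C,P]=1$, we have $[K,P]\leqslant\Ker\rho$.

By coprime action, $K=[K,P]\,C_K(P)$. So $\rho$ maps $C_K(P)$ onto $C$. But $C_K(P)\leqslant C$. It follows that $C_K(P)=C$ and that $\rho$ is injective on $C$. Hence $\Ker\rho=[K,P]$ and $N_X(P)=P\times C_K(P)=H$, and $\rho$ is bijective on $H$.
\end{proof}

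\begin{theo}\label{sylow}
Let $P$ be a Sylow subgroup of $G$. Set $H=PC_G(P)$ and $N=N_G(P)$. For $n\in N$, let $c_n\in\Out(H)$ be the class of the conjugation by $n$. Then $\mathfrak{a}(H,G)$ is the two-sided ideal generated by
\[\nu=\sum_{n\in[N/H]}c_n.\]
Consequently, over any field $k$, we have $S_{H,V}(G)\neq0$ if and only if $\nu V\neq0$. In particular, $S_{H,k}(G)\neq0$ if and only if $|N:H|\neq0$ in $k$.
\end{theo}
\begin{proof}
Let $p$ be the prime for which $P$ is a Sylow subgroup. Let $\sigma:T\to H$ and $\tau:T_1\to H$ be surjections from subgroups of $G$. Both $T$ and $T_1$ contain a Sylow $p$-subgroup of $G$, so after conjugation we may assume that they contain $P$. By Lemma \ref{retraction}, we have $T\cap N=T_1\cap N=H$. After composing with automorphisms of $H$, we may assume that $\sigma$ and $\tau$ are the identity on $H$. It is enough to prove that $\langle\tau,\sigma\rangle=\nu$.

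Suppose that $\alpha_g\neq0$ in (\ref{pairing}). Then $X_g$ maps onto $H$, so it contains a Sylow $p$-subgroup of $G$. This subgroup is equal to ${}^{t_1}P$ for some $t_1\in T_1$, and to ${}^{gt}P$ for some $t\in T$. Hence $t_1^{-1}gt\in N$. So only the double cosets which meet $N$ contribute.

Conversely, let $n\in N$. Then $X_n$ contains $H$, and the two homomorphisms $X_n\to H$ are surjective. By Lemma \ref{retraction}, both have kernel $[O_{p'}(X_n),P]$. Restricting them to $H$ shows that $\alpha_n=c_n$.

It remains to check that $T_1nT\cap N=nH$. Let $m=t_1nt\in N$, with $t_1\in T_1$ and $t\in T$. Then $X_m={}^{t_1}X_n$ has both $P$ and ${}^{t_1}P$ as Sylow subgroups. So there is $x\in X_m$ such that $xt_1\in T_1\cap N=H$. We have
\[m=(xt_1)\,n\,t_2,\qquad\hbox{where }t_2=t\,(m^{-1}x^{-1}m)\in T.\]
This equality forces $t_2\in T\cap N=H$. Hence $m\in HnH=nH$. Thus $\langle\tau,\sigma\rangle=\nu$, and the last two assertions follow from Proposition \ref{known}.
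\end{proof}

\begin{coro}\label{simple}
Let $G$ be non-vanishing over some field. If $G$ has a cyclic Sylow $p$-subgroup, then it has a normal $p$-complement. In particular, $G$ is not a non-abelian simple group.
\end{coro}
\begin{proof}
We may assume that the field $k$ is algebraically closed. With the notation above, $\Out(H)=\Aut(P)\times\Out(C)$, and $N/H$ embeds in the abelian group $\Aut(P)$. By Theorem \ref{sylow}, the order of $N/H$ is invertible in $k$. If $N\neq H$, there is therefore a homomorphism $\Aut(P)\to k^\times$ which is non-trivial on $N/H$. It defines a simple $k\Out(H)$-module killed by $\nu$, a contradiction. So $P$ is central in $N$, and Burnside's transfer theorem gives the complement. Finally, every non-abelian finite simple group has a non-trivial cyclic Sylow subgroup \cite{klst}.
\end{proof}

\section{Maximal subgroups of $p$-groups}
For $p$ odd, let $X_{p^3}$ be the non-abelian group of order $p^3$ and exponent $p$. For any $p$ and any $n\geqslant2$, let
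\[M_p(n,n)=\langle a,b\mid a^{p^n}=b^{p^n}=1,\ bab^{-1}=a^{1+p^{n-1}}\rangle.\]
We say that a $p$-group $P$ has \emph{property} (Q) if every maximal subgroup of $P$ is isomorphic to a quotient of $P$. Such a quotient has the form $P/N$, where $N$ is central of order $p$.

\begin{theo}\label{pgroups}
Let $P$ be a finite $p$-group. The following are equivalent.
\begin{enumerate}
\item The group $P$ has property {\rm(Q)}.
\item The group $P$ is of one of the following types:
\begin{itemize}
\item $P$ is abelian.
\item $P\cong X_{p^3}\times A$, where $p$ is odd and $A$ is elementary abelian.
\item $P\cong M_p(n,n)\times A$, where $n\geqslant2$ and $A$ is abelian of exponent less than $p^n$.
\end{itemize}
\item The group $P$ is $s$-self dual.
\end{enumerate}
\end{theo}

The equivalence of $2$ and $3$ is due to An, Ding and Zhang (\cite{adz}, see also Theorem 5.4 of \cite{rog}), and $3$ trivially implies $1$. We have to prove that $1$ implies $2$. We use the verbal subgroups
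\[D(P)=(P')^p[P',P]\qquad\hbox{and}\qquad D_2(P)=D(P)^p[D(P),P].\]
Note that $D(P)=1$ if and only if $P'$ is central and elementary abelian. Moreover, $D(P)$ lies in every normal subgroup of $P$ which has index $p$ in $P'$.

\begin{lemma}\label{inherit}
Let $P$ be a $p$-group with property {\rm(Q)}.
\begin{enumerate}
\item The groups $P/D(P)$ and $P/D_2(P)$ have property {\rm(Q)}.
\item Let $M\cong P/N$ be a maximal subgroup containing $Z(P)$. Then $N=[x,P]$ for some $x\in P\setminus Z(P)$. In particular, $N\leqslant P'$ and $|P':M'|=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be $D$ or $D_2$, and let $M\cong P/N$ be a maximal subgroup containing $W(P)$. Since $W(M)\leqslant W(P)$, the group $M/W(P)$ is a quotient of $M/W(M)\cong P/W(P)N$. This proves the first point.

For the second, we have $|Z(P/N)|=|Z(M)|\geqslant|Z(P)|>|Z(P)/N|$. So some non-central element $x$ of $P$ becomes central modulo $N$. As $|N|=p$, we get $[x,P]=N$.
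\end{proof}

\begin{lemma}\label{rank}
Let $P$ be a non-abelian $p$-group with property {\rm(Q)} such that $D(P)=1$. Then $P/Z(P)\cong C_p\times C_p$ and $|P'|=p$. Every maximal subgroup containing $Z(P)$ is isomorphic to $P/P'$.
\end{lemma}
\begin{proof}
The group $V=P/Z(P)$ is an $\F_p$-vector space. The commutator induces an alternating bilinear map $V\times V\to P'$ whose image spans $P'$. For a subspace $U$, let $[U,U]$ be the span of the image of $U\times U$. By Lemma \ref{inherit}, $[U,U]$ is a hyperplane of $P'$ whenever $U$ is a hyperplane of $V$. By the same lemma, there is $v\in V$ such that $[v,V]$ has dimension one. So $C=\{u\in V\ ;\ [v,u]=0\}$ is a hyperplane containing $v$.

Let $\beta$ be the composite $V\times V\to P'\to P'/[C,C]\cong\F_p$. It is a non-zero alternating form, so its radical $V_0$ has codimension at least $2$.

Let $U$ be any hyperplane which does not contain $v$. Then $C=\langle v\rangle\oplus(U\cap C)$, so $[C,C]\subseteq[U,U]$. Both are hyperplanes of $P'$, hence they are equal. Thus $U\cap C$ is orthogonal for $\beta$ to $U$ and to $v$, and $U\cap C\subseteq V_0$. Comparing dimensions, we find that $V_0=U\cap C$ has codimension $2$ and lies in $U$.

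The hyperplanes which do not contain $v$ have zero intersection. So $V_0=0$ and $\dim V=2$. It follows that $|P'|=p$, and the last assertion comes from Lemma \ref{inherit}.
\end{proof}

\begin{lemma}\label{classtwo}
Under the hypotheses of Lemma \ref{rank}, the group $P$ is of the second or third type of Theorem \ref{pgroups}. In the third case, $P$ has exponent $p^n$ and its elements of order $p$ are central.
\end{lemma}
\begin{proof}
Let $Z=Z(P)$ and $P'=\langle c\rangle$. We start with two observations.

Let $r>2$ be a power of $p$. Then $p$ divides $\binom r2$, so $\theta_r:x\mapsto x^r$ is an endomorphism of $P$. Let $M$ be a maximal subgroup containing $Z$. Since $M\cong P/P'$, we have $|\theta_r(M)|=|\theta_r(P)P'/P'|$. Hence $\Ker\theta_r\leqslant M$ if and only if $c\in\theta_r(P)$. Letting $M$ vary, we obtain:
\begin{itemize}
\item[(a)] If $c$ is an $r$-th power, then $\Ker\theta_r\leqslant Z$. Otherwise, $Z\cdot\Ker\theta_r=P$.
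\end{itemize}
Now let $M$ be a maximal subgroup which does \emph{not} contain $Z$. Then $P=MZ$ and $M'=P'$. So $M\cong P/N$ with $N\cap P'=1$. For any power $r$ of $p$, this gives:
\begin{itemize}
\item[(b)] If $c$ is an $r$-th power in $P$, then it is an $r$-th power in $M$. If $P$ has two non-commuting elements of order dividing $r$, then so does $M$.
\end{itemize}
Let $n$ be the smallest integer such that $p^n>2$ and $c$ is not a $p^n$-th power in $P$.

\medskip\noindent\emph{Step 1. The exponent of $P$ divides $p^n$.}
Let $\Omega=\Ker\theta_{p^n}$. By (a), we have $Z\Omega=P$, so $\Omega$ is non-abelian. Suppose that $\Omega\neq P$. Choose non-zero homomorphisms $\lambda,\mu:P\to\F_p$ with $\lambda(\Omega)=0$ and $\mu(Z)=0$. Then $\lambda(Z)\neq0$, so $M=\Ker(\lambda-\mu)$ is a maximal subgroup which does not contain $Z$. But $M\cap\Omega$ lies in the abelian group $\Ker\mu$. This contradicts (b).

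If $n=1$, then $p$ is odd and $P$ has exponent $p$. Two non-commuting elements generate a subgroup $X_{p^3}$, and $P=X_{p^3}\times A$ for any complement $A$ of $P'$ in $Z$. From now on, we assume that $n\geqslant2$ and we set $r=p^{n-1}$.

\medskip\noindent\emph{Step 2. The element $c$ has $r$-th roots, and they all lie in one coset of $Z$. Moreover, $x^r\neq1$ for every $x\notin Z$.}
If $r>2$, this follows from the minimality of $n$ and from (a).

Suppose that $r=2$. Then $P$ has exponent dividing $4$, so the squares are central of order at most $2$. They generate $\Phi=\Phi(P)$, which is thus elementary abelian. Let $Y=\{z^2\ ;\ z\in Z\}$, and let $x_1$, $x_2$ and $x_3=x_1x_2$ represent the non-trivial cosets of $Z$. The squares of the elements of $x_iZ$ form the coset $y_i=x_i^2Y$. So $y_1,y_2,y_3$ generate $\Phi/Y$, and $cY=y_1y_2y_3$.

Since $\langle x_i,Z\rangle\cong P/P'$, each of the three groups $\langle x_i^2,Y\rangle$ has order $|\Phi|/2$. If one $y_i$ were trivial, then all three would be, and we would have $\Phi=Y$, which is absurd. So no $y_i$ is trivial, and $|\Phi/Y|=4$. In particular, $x^2\neq1$ for $x\notin Z$. If the $y_i$ are distinct, then $c\in Y$, so $c$ has square roots and they lie in $Z$. Otherwise exactly two of the $y_i$ are equal, and $cY$ is the remaining one, say $y_j$. Then $c$ has square roots and they lie in $x_jZ$.

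\medskip\noindent\emph{Step 3. The exponent of $Z$ divides $r$.}
Let $K=\{z\in Z\ ;\ z^r=1\}$. By Step 2, the $r$-th roots of $c$ form a coset $aK$, with $a\notin K$. By Step 1, the group $K$ contains all the $p$-th powers. It also contains $c$, so $P/K$ is an $\F_p$-vector space. If $K\neq Z$, there is a hyperplane of $P/K$ which contains neither $aK$ nor $Z/K$. Its inverse image is a maximal subgroup which does not contain $Z$, and in which $c$ has no $r$-th root. This contradicts (b).

\medskip
Since $a\notin K=Z$, there is $b\in P$ such that $bab^{-1}=ac=a^{1+r}$. By Step 2, we have $b^r\neq1$. Moreover $b^r\notin\langle c\rangle$, as otherwise a power of $b$ would be an $r$-th root of $c$ and would lie in $aZ$. So $a$ and $b$ have order $p^n$ and $\langle a\rangle\cap\langle b\rangle=1$. Hence $P_0=\langle a,b\rangle$ is isomorphic to $M_p(n,n)$, and $P=P_0Z$. The group $P_0\cap Z=\langle a^p\rangle\times\langle b^p\rangle$ is a free, hence injective, $\Z/r\Z$-module. By Step 3, it has a complement $A$ in $Z$, and $P=P_0\times A$. The last assertion follows from Steps 1 and 2.
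\end{proof}

\begin{proof}[Proof of Theorem \ref{pgroups}]
Let $P$ be non-abelian with property (Q). By Lemma \ref{classtwo}, it is enough to prove that $D=D(P)$ is trivial. Suppose that it is not. By Lemma \ref{inherit}, we may replace $P$ with $P/D_2(P)$, and so assume that $D$ is non-trivial, central and elementary abelian. Lemmas \ref{rank} and \ref{classtwo} apply to the non-abelian group $\overline P=P/D$. In particular, $|P':D|=p$.

Let $T$ be the inverse image of $Z(\overline P)$ in $P$. The $p+1$ maximal subgroups $M_0,\dots,M_p$ containing $T$ cover $P$. We have $M_i'\leqslant D$, so $D(M_i)=1$. If $M_i\cong P/N_i$, this forces $D\leqslant N_i$, that is $D=N_i$. Therefore $|P'|=p^2$ and $M_i\cong\overline P$ for every $i$. In particular, $P$ has the same exponent as $\overline P$.

Suppose first that $\overline P\cong M_p(n,n)\times A$. Then $P'=\langle c\rangle D$, where $c$ is a $p^{n-1}$-th power in $P$. Since $P$ has exponent $p^n$, the element $c$ has order $p$. It lies in every $M_i$, and it is central there by Lemma \ref{classtwo}. So $c$ is central in $P$. Thus $P'$ is central and elementary abelian, which contradicts $D\neq1$.

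Suppose now that $\overline P\cong X_{p^3}\times A$. Then $P$ has exponent $p$, and $P'=\Phi(P)\cong C_p\times C_p$. As $D\neq1$, the group $P'$ is not central, so $C=C_P(P')$ is a maximal subgroup of $P$. Let $M$ be any maximal subgroup containing $Z(P)$. By Lemma \ref{inherit}, we have $|P':M'|=p$, so $M'=D$. Hence $M/D$ is an abelian maximal subgroup of $\overline P$, and $T\leqslant M$. Intersecting over all such $M$, we get
\[T\leqslant Z(P)\Phi(P)=Z(P)P'\leqslant Z(C).\]
Since $|C:T|=p$, the group $C$ is abelian. But $C$ is one of the subgroups $M$, so $C'=D\neq1$. This contradiction completes the proof.
\end{proof}

\section{Classification of the non-vanishing groups}
We first collect what a single characteristic tells us.

\begin{theo}\label{onechar}
Let $k$ be a field of characteristic $p>0$. Assume that $S_{H,k}(G)\neq0$ for every subgroup $H$ of $G$, which is the case if $G$ is $\NV_k$. Then:
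\begin{enumerate}
\item The group $G/O^p(G)$ is $s$-self dual.
\item We have $G=O^p(G)\,C_G\big(O^p(G)\big)$.
\item For every Sylow subgroup $Q$ of $G$, the index $|N_G(Q):QC_G(Q)|$ is prime to $p$.
\end{enumerate}
\end{theo}
\begin{proof}
The first two points follow from Proposition \ref{top} and Theorem \ref{pgroups}. The third follows from Theorem \ref{sylow}.
\end{proof}

To combine the different characteristics, we need the following classical result.

\begin{theo}[Glauberman, Thompson]\label{gt}
Let $p\geqslant5$ be a prime, and let $Q\neq1$ be a Sylow $p$-subgroup of a finite group $J$. If $N_J(Q)/C_J(Q)$ is a $p$-group, then $O^p(J)\neq J$.
\end{theo}
\begin{proof}
See \cite{glauberman}, or Theorem X.8.13 of \cite{hb}.
\end{proof}

\begin{theo}\label{main}
Let $G$ be a finite group. Let $R$ be a commutative ring in which no prime divisor of $|G|$ is invertible. The following are equivalent.
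\begin{enumerate}
\item The functor $ev_G:\FGR\to RB(G,G)\Mod$ is an equivalence.
\item There is an $R$-linear equivalence between $\FGR$ and $RB(G,G)\Mod$.
\item The group $G$ is non-vanishing over every field.
\item We have $S_{H,\F_p}(G)\neq0$ for every subgroup $H$ of $G$ and every prime $p$ dividing $|G|$.
\item The group $G$ is nilpotent, and its Sylow subgroups are of the types listed in Theorem \ref{pgroups}.
\item The group $G$ is $s$-self dual.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{ring}, the assertions $1$ and $2$ are equivalent, and they follow from $3$. If $p$ divides $|G|$, then $R$ has a residue field of characteristic $p$. So the same proposition shows that $1$ implies $4$.

A subgroup of a nilpotent group is the product of its Sylow subgroups, so $5$ implies $6$ by Theorem \ref{pgroups}. If $6$ holds, then every subquotient of $G$ is isomorphic to a quotient of $G$, and $3$ follows.

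It remains to show that $4$ implies $5$. Theorem \ref{onechar} applies to every prime divisor of $|G|$. In particular,
\begin{equation}\label{automizer}
N_G(Q)=QC_G(Q)\qquad\hbox{for every Sylow subgroup $Q$ of $G$.}
\end{equation}
Let $J=\bigcap_pO^p(G)$. Then $G/J\cong\prod_pG/O^p(G)$ is the largest nilpotent quotient of $G$. The group $C=C_G(J)$ contains each $C_G(O^p(G))$, so it maps onto each $G/O^p(G)$. Hence $G=JC$. It follows that $J/J'$ is central in $G/J'$. So $G/J'$ is nilpotent, and $J=J'$.

Suppose that $J\neq1$. By Burnside's $p^aq^b$ theorem, some prime $p\geqslant5$ divides $|J|$. Let $Q_1$ and $Q_2$ be Sylow $p$-subgroups of $J$ and $C$ respectively. Then $Q=Q_1Q_2$ is a Sylow $p$-subgroup of $G$. Since $J$ is perfect, Theorem \ref{gt} provides a $p'$-element $x\in N_J(Q_1)$ which does not centralize $Q_1$. This element centralizes $Q_2$, so it normalizes $Q$. By (\ref{automizer}), every $p'$-element of $N_G(Q)$ centralizes $Q$, a contradiction.

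Thus $J=1$ and $G$ is nilpotent. Its Sylow subgroups are isomorphic to the groups $G/O^p(G)$, which are $s$-self dual by Theorem \ref{onechar}.
\end{proof}

\begin{re}
That (\ref{automizer}) forces nilpotency is not new. Ballester-Bolinches and Shemetkov proved in \cite{bs} that a finite group is nilpotent if, for every $p$, the normalizer of a Sylow $p$-subgroup is $p$-nilpotent. We gave a direct argument because the equality $G=JC_G(J)$ makes it short.
\end{re}

Taking for $R$ the ring $\Z$ or a field of characteristic $p$, we obtain the following. The first point answers both questions of Remark 5.13 of \cite{rog}.

\begin{coro}\label{answer}
\begin{enumerate}
\item A finite group is non-vanishing over every field if and only if it is non-vanishing over $\Z$, if and only if it is $s$-self dual.
\item A finite $p$-group is non-vanishing over a field of characteristic $p$ if and only if it is $s$-self dual. It is then non-vanishing over every commutative ring.
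\end{enumerate}
\end{coro}

\begin{re}
Question 5.5 of \cite{rog} asks whether, for a non-vanishing group $G$ and $H\sqsubseteq G$, the identity of $H$ is a \emph{single} product of two morphisms through $G$. It is shown there that this fails in characteristic zero. Over $\Z$ it holds: by Corollary \ref{answer}, we have $H\cong G/N$ for some $N$, and a deflation and an inflation will do.
\end{re}

\section{Some groups with a single bad characteristic}
We now show that no prime can be left out of Theorem \ref{main}. For a subgroup $E$ of $\Out(H)$, we denote by $\widehat E\in B(H,H)$ the sum of its elements.

\begin{lemma}\label{partition}
Let $H$ be a normal subgroup of prime index $p$ of a group $K$, and let $\Gamma$ be the image of $K/H$ in $\Out(H)$. Assume that $\Out(H)$ has a subgroup $E\cong C_p\times C_p$ all of whose subgroups of order $p$ are conjugate to $\Gamma$ in $\Out(H)$. Then $H\vdash_RK$ whenever $p$ is invertible in $R$.
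\end{lemma}
\begin{proof}
By the Mackey formula, $\Res^K_H\circ\Ind^K_H=\widehat\Gamma$. So the ideal $B(H,K)B(K,H)$ contains $\widehat C$ for each of the $p+1$ subgroups $C$ of order $p$ of $E$. It also contains $\widehat E$, which is a multiple of any $\widehat C$. The classical identity $\sum_C\widehat C-\widehat E=p\cdot id_H$ gives the result.
\end{proof}

For $p$ odd, let $F_n$ be the free group on $x_1,\dots,x_n$ in the variety of groups of exponent $p$ and class at most $2$. Its derived subgroup is elementary abelian, with basis the commutators $[x_i,x_j]$ for $i<j$.

\begin{prop}\label{examples}
Let $R$ be a commutative ring.
\begin{enumerate}
\item Let $p$ be odd and $n\geqslant3$. The group $F_n$ is $\NV_R$ if and only if $p$ is invertible in $R$.
\item Let $G=\F_3^3\rtimes\langle t\rangle$, where $t=\mathrm{diag}(-1,-1,1)$. The group $G$ is $\NV_R$ if and only if $2$ is invertible in $R$.
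\end{enumerate}
\end{prop}
\begin{proof}
Since $|F_n'|>p$, the group $F_n$ is not $s$-self dual. The group $G$ does not satisfy the second point of Theorem \ref{onechar} for the prime $2$. By that theorem and Proposition \ref{ring}, both conditions on $R$ are necessary. To prove that they are sufficient, it is enough, by transitivity of $\vdash_R$, to show that every subgroup is $R$-generated by the group.

For $2\leqslant m\leqslant n$, let $H_m=\langle x_1,\dots,x_m\rangle F_n'$. Then $H_m=F_m\times U$, where $U$ is spanned by the $[x_i,x_j]$ with $i<j$ and $j>m$. Each $\phi\in\Hom(F_m/F_m',U)$ defines an automorphism $(x,u)\mapsto(x,\phi(x)u)$ of $H_m$. This embeds $\Hom(F_m/F_m',U)$ in $\Out(H_m)$, because inner automorphisms preserve $F_m$. The injective maps $\phi$ are all conjugate under $\Aut(U)$.

If $m<n$, the conjugation by $x_{m+1}$ corresponds to an injective map $\phi_0$. Identify $F_m/F_m'$ with the field $\F_{p^m}$, and let $\Lambda$ be a two-dimensional $\F_p$-subspace of this field. The maps $x\mapsto\phi_0(\lambda x)$, for $\lambda\in\Lambda$, form a group $E\cong C_p\times C_p$ whose non-trivial elements are injective. By Lemma \ref{partition}, we have $H_m\vdash_RH_{m+1}$. So $H_m\vdash_RH_n=F_n$ for every $m$.

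Let $L\leqslant F_n$, and let $m$ be the dimension of its image in $F_n/F_n'$. If $m\geqslant2$, then after applying an automorphism of $F_n$ we may assume that $F_m\leqslant L\leqslant H_m$. So $L=F_m\times(L\cap U)$ is isomorphic to a quotient of $H_m$. If $m\leqslant1$, then $L$ is elementary abelian of rank at most $\binom n2+1$, so it is isomorphic to a quotient of $H_2/H_2'$. This proves the first point.

For the second, let $H=\F_3^3$. Lemma \ref{partition}, applied to the group $E$ of diagonal matrices of determinant $1$, shows that $H\vdash_RG$. A subgroup of odd order of $G$ is isomorphic to a quotient of $H$. A subgroup of even order is conjugate to $W\rtimes\langle t\rangle$ for some $\langle t\rangle$-submodule $W$ of $H$. By Maschke's Theorem, it is isomorphic to a quotient of $G$.
\end{proof}

None of these groups is $s$-self dual, since each of them has a bad characteristic. Together with Theorem \ref{main}, this determines the rings over which the classification holds.

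\begin{coro}
Let $R$ be a commutative ring. The $\NV_R$-groups are exactly the $s$-self dual groups if and only if no prime number is invertible in $R$.
\end{coro}

\begin{re}
By Proposition \ref{examples}, every group of odd prime exponent $p$ and class $2$ is a quotient of a $p$-group which is non-vanishing in every characteristic other than $p$. We do not know a classification of the non-vanishing groups in characteristic zero. In particular, beyond Corollary \ref{simple}, we do not know whether such a group must be solvable.
\end{re}

\end{document}
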